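\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Fin}{\mathsf{Fin}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Num}{Num}

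\begin{document}

\title[Noncommutative motives, growth, and semi-simplicity]{Noncommutative motives,\\ exponential growth,\\ and semi-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative motives, numerical equivalence, smooth dg algebras}

\begin{abstract}
We give an elementary proof of the theorem of Marcolli and Tabuada that the category $\NNum(k)_F$ of noncommutative numerical motives is abelian semi-simple, and that this property characterizes numerical equivalence. The proof uses no realization functor and no structure theory of algebras. It rests on one estimate, read off from the definition of smoothness: the rank of the intersection pairing grows at most exponentially under tensor powers. The argument also allows coefficients of any characteristic over a base field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}
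In 1992 Jannsen \cite{Jannsen} proved Grothendieck's conjecture that pure motives modulo numerical equivalence form an abelian semi-simple category. In noncommutative algebraic geometry, smooth projective varieties are replaced by smooth and proper dg categories, and the corresponding theorem is due to Marcolli and Tabuada \cite{MT}. This article gives a more elementary proof of their theorem.

\subsection*{Noncommutative numerical motives}
Fix a commutative ring $k$ and a field $F$. Smooth and proper dg categories over $k$ (see \S\ref{sub:smooth}) form an $F$-linear category, in which a morphism from $\cA$ to $\cB$ is an element of $K_0(\cA^\op\otimes^\bbL_k\cB)_F$ and bimodules are composed by tensoring. Its pseudo-abelian envelope is the category $\NChow(k)_F$ of {\em noncommutative Chow motives}. The {\em intersection number} of two morphisms in opposite directions is the bilinear extension of
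\begin{equation}\label{eq:intersection}
\langle [X]\cdot[Y]\rangle:=[HH(\cA;X\otimes^\bbL_\cB Y)]\in K_0(k)_F\,,
\end{equation}
where $HH(\cA;Z):=Z\otimes^\bbL_{\cA^\op\otimes^\bbL_k\cA}\cA$. The morphisms all of whose intersection numbers vanish form a $\otimes$-ideal $\cN$ (see \S\ref{sub:duality} and \S\ref{sec:traces}). The category of {\em noncommutative numerical motives} is $\NNum(k)_F:=(\NChow(k)_F/\cN)^\natural$, where $\natural$ denotes the pseudo-abelian envelope.

\subsection*{Motivating question}
The proof of semi-simplicity in \cite{MT} combines two results. The first is that Hochschild homology defines a symmetric monoidal realization functor on noncommutative Chow motives. This depends on its Morita invariance, its additivity and the K\"unneth formula. The second is the abstract form of Jannsen's theorem due to Andr\'e and Kahn \cite[Thm.~1]{AK-errata}. This depends on the Jacobson radical, its behavior under extension of scalars, and the structure of semi-simple algebras. The later extensions \cite{JEMS,Positive} also rest on a realization functor and on the Andr\'e--Kahn theorem.

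\medbreak
{\em Question:} \textit{Can semi-simplicity be proved directly from the definitions of smoothness and properness, with neither of these two results?}
\medbreak

We show that it can, by linear algebra and a count of dimensions.

\subsection*{Exponential growth}
Call a complex over a field, or a dg module, {\em finite} if its total cohomology is finite dimensional. Write $\chi$ for the Euler characteristic of a finite complex.

\begin{theorem}\label{thm:growth}
Let $A$ be a smooth dg algebra over a field $L$. There is an integer $c$ with the following property. For every $n\geq 1$, all finite right dg $A^{\otimes n}$-modules $M_1,\dots,M_m$ and all finite left dg $A^{\otimes n}$-modules $N_1,\dots,N_m$, the integer matrix
$$\big(\chi(M_i\otimes^\bbL_{A^{\otimes n}}N_j)\big)_{i,j}$$
has rank at most $c^n$ over $L$.
\end{theorem}

The proof writes $\chi(M\otimes^\bbL_AN)$ as the supertrace of an explicit operator of finite rank, in which the contributions of $M$ and $N$ are separated.

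\subsection*{Semi-simplicity}
A $\otimes$-ideal is called {\em proper} if it is not the whole category.

\begin{theorem}\label{thm:main}
Assume that $K_0(k)=\bbZ$ and that there is a ring homomorphism from $k$ to a field $L$ whose characteristic is either zero or that of $F$. This holds in each of the following cases:
\begin{itemize}
\item[(i)] $K_0(k)=\bbZ$ (for instance, $k$ is local) and $F$ is a $k$-algebra; take $L=F$.
\item[(ii)] $k$ is a field extension of $F$; take $L=k$.
\end{itemize}
Then $\NNum(k)_F$ is abelian semi-simple, with finite dimensional Hom-spaces. Furthermore, $\cN$ is the only proper $\otimes$-ideal $\cJ$ such that $(\NChow(k)_F/\cJ)^\natural$ is abelian semi-simple.
\end{theorem}

Cases (i) and (ii) are the theorem of Marcolli and Tabuada \cite[Thm.~1.10]{MT} (Thm.~1.9 in the preprint of May 2011), where the zero quotient is tacitly excluded. The general hypothesis costs nothing extra and covers further cases, such as $k=\mathbb{C}$ and $F=\mathbb{F}_p$.

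Two short steps lead from Theorem~\ref{thm:growth} to semi-simplicity. First, a square-zero endomorphism of a motive $X$ has trace zero, since otherwise the $n!$ permutations of $X^{\otimes n}$ would be linearly independent for every $n$. Second, by duality, this vanishing allows us to solve $f=fgf$ for every morphism $f$. The same steps yield Jannsen's theorem in characteristic zero, without a Weil cohomology or a substitute for one.

\begin{corollary}\label{cor:Jannsen}
If $k$ is a field of characteristic zero, then Grothendieck's category $\Num(k)_\bbQ$ of numerical motives is abelian semi-simple.
\end{corollary}

\subsection*{Relationship with earlier work}
The idea of playing the vanishing of traces of nilpotent elements against the non-degeneracy of the intersection pairing is Jannsen's \cite{Jannsen}; see \cite{AK-errata} and \cite[\S2]{EO} for abstract versions. The count of permutations is due to Etingof and Penneys \cite[Cor.~1.5 and Lemma~1.6]{EP}, who treat nilpotent endomorphisms in braided categories. We need only its easiest case, and prove it. Whistler \cite[\S4]{Whistler} has used the same passage from exponential growth to semi-simplicity for graph parameters. The link between the equation $f=fgf$ (von Neumann regularity) and semi-simplicity is classical; see for instance \cite[\S4]{Gulisz}. The deduction of Jannsen's theorem from the noncommutative theory comes from \cite{MT}.

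For proper $A$, the bound of Theorem~\ref{thm:growth} can also be obtained from Hochschild homology, through the K\"unneth formula and Shklyarov's Riemann--Roch theorem \cite{Shklyarov}. Our direct proof borrows two familiar devices: the operator $\delta h+h\delta$ of homological perturbation theory, and the replacement of a chain map by a homotopic one which has a trace, as in Atiyah--Bott \cite{AB}. The contributions of this article are that direct proof, which removes the realization functor, and the solution of $f=fgf$ by duality, which removes the ring theory.

\section{Differential graded categories}\label{sec:dg}
We fix conventions and recall the standard facts that will be needed. Tensor products of graded algebras and of graded maps follow the Koszul sign rule.

\subsection{Smooth and proper dg categories}\label{sub:smooth}
A dg module is {\em perfect} if it is compact in the derived category. Equivalently, it is a direct summand, in that category, of a finite iterated extension of shifted representable modules \cite[\S5.3]{Keller}. Following Kontsevich, a dg category $\cA$ is {\em smooth} if its diagonal bimodule is perfect, and {\em proper} if all the complexes $\cA(x,y)$ are perfect over $k$.

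A smooth dg category $\cA$ is Morita equivalent to a dg algebra. Indeed, its diagonal is built from finitely many representable bimodules. Tensoring an arbitrary module with the diagonal then shows that finitely many modules $\cA(-,y_i)$ generate the derived category, and we may take the dg algebra $\bigoplus_{i,j}\cA(y_i,y_j)$.

\subsection{Duality}\label{sub:duality}
The tensor product of dg categories makes $\NChow(k)_F$ an additive rigid symmetric monoidal category, with unit $\one=k$. The dual of $\cA$ is $\cA^\op$, and both evaluation and coevaluation are given by the diagonal bimodule; see \cite{CT} or \cite[Thm.~1.43]{book}. The categorical trace of a bimodule $[Z]\colon\cA\to\cA$ is therefore the composite of $[Z]\colon\one\to\cA^\op\otimes^\bbL_k\cA$ with the diagonal, that is, $[HH(\cA;Z)]$. Thus, as observed in \cite{MT}, the intersection number \eqref{eq:intersection} is the pairing $(f,g)\mapsto\tr(gf)$.

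\subsection{Supertraces}\label{sub:supertrace}
Let $V$ be a graded vector space over a field $L$. We write $\End(V)$ for the graded algebra spanned by its homogeneous endomorphisms, and $\Fin(V)$ for the two-sided ideal of those of finite rank. The {\em supertrace} $\str\colon\Fin(V)\to L$ is given by $\sum_i(-1)^i\tr(\phi|V^i)$ on elements $\phi$ of degree zero, and vanishes in all other degrees. It satisfies $\str(\phi\otimes\psi)=\str(\phi)\str(\psi)$. If $V$ is a complex and $\phi$ is a chain endomorphism of finite rank, we have Hopf's formula
\begin{equation}\label{eq:Hopf}
\str(\phi)=\str(H(\phi))\,.
\end{equation}
This reduces to the finite dimensional case by the long exact sequence, because $\phi(V)$ is a finite dimensional subcomplex and $\phi$ is zero on $V/\phi(V)$.

\section{Traces, growth, and semi-simplicity}\label{sec:traces}
In this section $\cC$ is any $F$-linear additive rigid symmetric monoidal category with $\End(\one)=F$. We use two standard identities for the categorical trace; see \cite[\S7]{AK}. The first is $\tr(fg)=\tr(gf)$. The second says that, for $u\in\End(X)$ and a permutation $\sigma\in S_n$ with cycle lengths $\ell_1,\dots,\ell_t$,
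\begin{equation}\label{eq:cycles}
\tr(\sigma\circ u^{\otimes n})=\tr(u^{\ell_1})\cdots\tr(u^{\ell_t})\,.
\end{equation}

Let $\cN(X,Y)$ be the space of those $f\colon X\to Y$ such that $\tr(gf)=0$ for all $g\colon Y\to X$. By the first identity $\cN$ is an ideal. It is a $\otimes$-ideal because $\tr(g\circ(f\otimes\id_Z))=\tr(g'f)$, where $g'$ is the partial trace of $g$ over $Z$.

\begin{proposition}\label{prop:criterion}
Assume that every object $X$ of $\cC$ satisfies the following condition.
\begin{itemize}
\item[(G)] There is an integer $c$ such that, for all $n\geq1$, the composition pairing $\Hom(\one,X^{\otimes n})\times\Hom(X^{\otimes n},\one)\to F$ has rank at most $c^n$.
\end{itemize}
Then $(\cC/\cN)^\natural$ is abelian semi-simple, with finite dimensional Hom-spaces, and $\cN$ is the only proper $\otimes$-ideal $\cJ$ such that $(\cC/\cJ)^\natural$ is abelian semi-simple.
\end{proposition}

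\begin{proof}
Until Step 4 we work in $(\cC/\cN)^\natural$. In this category (G) says that $\dim\Hom(\one,X^{\otimes n})\leq c^n$. This bound passes to direct summands, so every object satisfies such a bound. Applying it to $X^\vee\otimes Y$ and to $X^\vee\otimes X$, we see that $\Hom(X,Y)$ is finite dimensional and that $\dim\End(X^{\otimes n})$ grows at most exponentially. The trace pairing between $\Hom(X,Y)$ and $\Hom(Y,X)$ is non-degenerate in $\cC/\cN$ by definition, and remains so on direct summands. Hence it is perfect.

\smallskip
{\em Step 1: if $u\in\End(X)$ and $u^2=0$, then $\tr(u)=0$.}
Let $\sigma,\tau\in S_n$. By \eqref{eq:cycles}, $\tr(\tau^{-1}\sigma\circ u^{\otimes n})$ equals $\tr(u)^n$ if $\sigma=\tau$, and zero otherwise. If $\tr(u)\neq0$, the $n!$ permutations are therefore linearly independent in $\End(X^{\otimes n})$. This is impossible for large $n$.

\smallskip
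{\em Step 2: for every $f\colon X\to Y$ there is $g\colon Y\to X$ with $f=fgf$.}
Suppose that $f$ lies outside the subspace $f\,\Hom(Y,X)f$. Since the trace pairing is perfect, there is $h\colon Y\to X$ with $\tr(hf)\neq0$ and $\tr(hfgf)=0$ for all $g$. The second condition reads $\tr(g\circ fhf)=0$ for all $g$, so $fhf=0$. Then $(hf)^2=0$, which contradicts Step 1.

\smallskip
{\em Step 3: semi-simplicity.}
If $f=fgf$, the idempotents $gf$ and $fg$ give decompositions $X=I\oplus K$ and $Y=I'\oplus K'$, where $I$ and $I'$ are their images. The morphism $f$ is zero on $K$ and maps $I$ isomorphically onto $I'$, with inverse $gfg$. So every morphism is the direct sum of an isomorphism and a zero map. Hence the category is abelian and every monomorphism splits. A decomposition of $X$ has at most $\dim\End(X)$ non-zero summands, and in a longest one all summands are simple.

\smallskip
{\em Step 4: uniqueness.}
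Let $\cJ$ be a proper $\otimes$-ideal of $\cC$. It does not contain $\id_\one$, so $\cJ(\one,\one)=0$. If $f\in\cJ$, then every $\tr(gf)$ lies in $\cJ(\one,\one)$. Thus $\cJ\subseteq\cN$.

Now assume that $(\cC/\cJ)^\natural$ is abelian semi-simple, and let $f\in\cN(X,Y)$. The morphism $f$ and its adjoint $\one\to X^\vee\otimes Y$ belong to the same $\otimes$-ideals, so to prove that $f\in\cJ$ we may assume $X=\one$. Splitting the kernel and the image of $f$ in $(\cC/\cJ)^\natural$, we find $g\colon Y\to\one$ in $\cC$ with $f-fgf\in\cJ$. But $gf=\tr(gf)=0$, so $f\in\cJ$.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}
Unadorned tensor products are over $L$. It suffices to write the $L$-valued function $(M,N)\mapsto\chi(M\otimes^\bbL_{A^{\otimes n}}N)$ as a sum of $c^n$ functions of the form $\phi(M)\psi(N)$. We do this for $n=1$, and then check that the number of terms is multiplicative.

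\subsection{The constant}
Since $A$ is smooth, the diagonal is a direct summand, in the derived category, of a finite iterated extension $P$ of shifted free bimodules. Thus
$$P=(A\otimes W\otimes A,\ d+\delta)\,,$$
where $W$ is a graded vector space with an ordered homogeneous basis of $r<\infty$ elements, $d$ is induced by the differential of $A$, and $\delta$ is a strictly triangular bimodule endomorphism of degree one. As $P$ is cofibrant, the projection onto the diagonal is represented by a chain map of bimodules $e\colon P\to P$.

The graded algebra of bimodule endomorphisms of $P$ is $A^\op\otimes\End(W)\otimes A$. In it we write $\delta$ and $e$ as finite sums of homogeneous pure tensors,
$$\delta=\sum_j a_j\otimes w_j\otimes b_j\,,\qquad e=\sum_{\gamma=1}^s x_\gamma\otimes y_\gamma\otimes z_\gamma\,,$$
with every $w_j$ strictly triangular. Let
$$\Lambda'\subseteq\End(W)\otimes A\qquad\text{and}\qquad\Lambda''\subseteq A^\op\otimes\End(W)$$
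be the unital subalgebras generated by the $w_j\otimes b_j$ and by the $a_j\otimes w_j$, respectively. Any product of $r$ generators is zero, so both are finite dimensional. Choose bases consisting of monomials in the generators. These are homogeneous pure tensors, say $y'_\alpha\otimes z'_\alpha$ for $\Lambda'$ and $x''_\beta\otimes y''_\beta$ for $\Lambda''$. We put
$$c:=s\cdot\dim\Lambda'\cdot\dim\Lambda''\,.$$

\subsection{Separation of variables}
Let $M$ be a finite right dg $A$-module and $N$ a finite left dg $A$-module. Consider the complex
$$T:=M\otimes_AP\otimes_AN=M\otimes W\otimes N\,,\qquad D=d_M+d_N+\delta\,,$$
on which $A^\op\otimes\End(W)\otimes A$ acts factor by factor. It is finite, being an iterated extension of $r$ shifts of $M\otimes N$. The map $e$ induces on $H(T)$ an idempotent with image $H(M\otimes^\bbL_AN)$. Hence, in $L$,
\begin{equation}\label{eq:chi}
\chi(M\otimes^\bbL_AN)=\str\big(H(e)\,|\,H(T)\big)\,.
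\end{equation}

We now replace $e$ by a homotopic map of finite rank. As a complex of vector spaces, $M$ is the direct sum of $H(M)$ and a contractible complex. So there is $h\in\End(M)$ of degree $-1$ such that $\pi:=1-(d_Mh+hd_M)$ has finite rank. Regard $h$, $\pi$ and $\delta$ as elements of the algebra $\End(M)\otimes\Lambda'$, and set
$$Q_M:=\pi-(\delta h+h\delta)\in\End(M)\otimes\Lambda'\,.$$
This element has degree zero and does not depend on $N$. It has two further properties.
\begin{itemize}
\item[(a)] It acts on $T$ as $1-(Dh+hD)$, since $h$ anticommutes with $d_N$. So it acts as a chain map homotopic to the identity.
\item[(b)] Its power $Q_M^r$ lies in the ideal $\Fin(M)\otimes\Lambda'$. Indeed, $\pi$ lies in this ideal, and $(\delta h+h\delta)^r=0$ because each of its terms involves a product of $r$ generators of $\Lambda'$.
\end{itemize}
Exchanging the roles of $M$ and $N$ gives $Q_N\in\Lambda''\otimes\End(N)$, independent of $M$, with the analogous properties. We can therefore write
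$$Q_M^r=\sum_\alpha p_\alpha\otimes y'_\alpha\otimes z'_\alpha\,,\qquad Q_N^r=\sum_\beta x''_\beta\otimes y''_\beta\otimes q_\beta\,,$$
where $p_\alpha\in\Fin(M)$ does not depend on $N$ and $q_\beta\in\Fin(N)$ does not depend on $M$. These operators are homogeneous, of degrees opposite to those of the corresponding basis elements.

The operator $e\,Q_M^rQ_N^r$ on $T$ is a chain map homotopic to $e$ by (a), and has finite rank by (b). Combining \eqref{eq:chi} with \eqref{eq:Hopf} and expanding, we obtain
\begin{align*}
\chi(M\otimes^\bbL_AN)&=\str(e\,Q_M^rQ_N^r)\\
&=\sum_{\alpha,\beta,\gamma}\pm\,\str(x_\gamma p_\alpha x''_\beta\,|\,M)\cdot\str(y_\gamma y'_\alpha y''_\beta\,|\,W)\cdot\str(z_\gamma z'_\alpha q_\beta\,|\,N)\,.
\end{align*}
The Koszul signs depend only on degrees, hence only on $(\alpha,\beta,\gamma)$. So each of the $c$ terms is a function of $M$ times a function of $N$. This settles the case $n=1$.

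\subsection{Tensor powers}
For the dg algebra $A^{\otimes n}$ we run the same argument with $P^{\otimes n}$ and $e^{\otimes n}$. The space $W$ becomes $W^{\otimes n}$, with its lexicographically ordered basis, and $\delta$ becomes the sum of $n$ copies of $\delta$, one acting in each factor. The two algebras become $(\Lambda')^{\otimes n}$ and $(\Lambda'')^{\otimes n}$, and $e^{\otimes n}$ is a sum of $s^n$ pure tensors. The number of terms is therefore $c^n$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We apply Proposition~\ref{prop:criterion} to $\cC=\NChow(k)_F$. We have $\End(\one)=K_0(k)_F=F$, and the two definitions of $\cN$ agree by \S\ref{sub:duality}. Condition (G) passes to direct summands. By \S\ref{sub:smooth}, it is then enough to verify it for a smooth and proper dg algebra $A$, which we may take to be cofibrant.

The spaces $\Hom(\one,A^{\otimes n})$ and $\Hom(A^{\otimes n},\one)$ are spanned by the classes of perfect right modules $M$ and of perfect left modules $N$, respectively. The composite of $[M]$ and $[N]$ is the image in $F$ of the integer $[M\otimes^\bbL_{A^{\otimes n}}N]\in K_0(k)=\bbZ$. Write $(-)_L$ for $-\otimes^\bbL_kL$. The ring homomorphism $K_0(k)\to K_0(L)$ is the identity of $\bbZ$, so this integer equals
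$$\chi\big(M_L\otimes^\bbL_{A_L^{\otimes n}}N_L\big)\,.$$
The dg algebra $A_L$ is smooth over $L$, and $M_L$ and $N_L$ are finite because $A$ is proper. Let $c$ be the constant given by Theorem~\ref{thm:growth} for $A_L$. In the matrix of these integers, with rows indexed by the $M$ and columns by the $N$, every minor of size $c^n+1$ vanishes in $L$. By the assumption on characteristics, an integer which vanishes in $L$ also vanishes in $F$. So the composition pairing has rank at most $c^n$ over $F$, which is (G). \qed

\section{Proof of Corollary~\ref{cor:Jannsen}}
Let $\Chow(k)_\bbQ$ be the category of Chow motives. Then $\Num(k)_\bbQ$ is equivalent to $(\Chow(k)_\bbQ/\cN)^\natural$ by \cite[Example~7.1.2]{AK}. By \cite{CvsNC}, there is a $\bbQ$-linear symmetric monoidal functor $\Phi\colon\Chow(k)_\bbQ\to\NChow(k)_\bbQ$. It is the identity on $\End(\one)=\bbQ$, so the composition pairing for $X^{\otimes n}$ factors through the one for $\Phi(X)^{\otimes n}$. By \S\ref{sec:main}, $\Phi(X)$ satisfies (G). Hence so does $X$, and Proposition~\ref{prop:criterion} applies. \qed

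\end{document}
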